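# One energy inequality for the scalar Calabi-type flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bedulli–Vezzoni theorem on short-time existence and stability of the scalar Calabi-type flow. Both parts follow from one energy inequality applied to finite-dimensional ODEs. No parabolic existence or regularity theorem is used. We also show that a nondegeneracy condition, used in the original proof but omitted from its statement, cannot be dropped.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$. For a Hermitian form $\chi$, let $s(\chi)=\operatorname{tr}_\chi\operatorname{Ric}(\chi)$ be its Chern scalar curvature, and put $\Delta_\chi=\operatorname{tr}_\chi i\partial\bar\partial$. Bedulli and Vezzoni [1] introduced the flow
$$\partial_t\omega_t^{n-1}=i\partial\bar\partial\big(s(\omega_t)\,\omega^{n-2}\big)\tag{1}$$
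on the set $\mathcal C_\omega$ of Hermitian forms $\omega_u$ given by
$$\omega_u^{n-1}=\omega^{n-1}+i\partial\bar\partial(u\,\omega^{n-2})>0,\qquad u\in C^\infty(M,\mathbb R).$$

Call a constant scalar curvature Kähler (cscK) metric *nondegenerate* if the kernel of $\mathcal D=\bar\partial\nabla^{1,0}$ consists of the constants. Equivalently, no nonzero holomorphic vector field has a zero.

**Theorem 1.**

(a) *For every Hermitian form $\omega_0$, the flow (1) has a unique smooth short-time solution. If $\omega_0\in\mathcal C_\omega$, the solution stays in $\mathcal C_\omega$.*

(b) *Let $\omega$ be a nondegenerate cscK metric. There are $\varepsilon,\gamma>0$ such that, if $\omega_0\in\mathcal C_\omega$ and $\|\omega_0-\omega\|_{C^{n+5}}<\varepsilon$, the solution exists for all $t\geq 0$ and $\|\omega_t-\omega\|_{C^k}=O(e^{-\gamma t})$ for every $k$.*

This is the main theorem of [1], Theorem 1.1 there, with one necessary correction. Nondegeneracy is not stated in that theorem, but its proof uses it: it is hypothesis (h2) of [1] for the operator $\mathcal D^*\mathcal D$. **Without it the statement is false in every dimension $n\ge2$**, as Section 5 shows.

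### Known proofs

In [1], short-time existence is quoted from Huisken–Polden and Mantegazza–Martinazzi [5], who use linear parabolic theory and the inverse function theorem in parabolic Sobolev spaces. Stability then takes eight lemmas. They involve perturbation theory of self-adjoint operators, trace estimates and interior parabolic estimates, and are followed by an iteration over time intervals. A related stability theorem for flows of closed forms is proved in [2].

Another route is the principle of linearized stability [4, 6, 7], which rests on analytic semigroups, evolution operators or maximal regularity. For $n=2$ and Kähler $\omega$, the flow on $\mathcal C_\omega$ is the Calabi flow. Its stability, with a limit that may differ from $\omega$, was proved by Chen and He [3], also using maximal regularity.

### What is new

The proof in Sections 2–4 replaces this machinery by one lemma, which comes from the chain rule and Gårding's inequality. The lemma holds for Sobolev norms of arbitrarily high order on a single neighbourhood. The same ODE approximation therefore produces both the short-time solution and the global decaying solution, already smooth. No continuation argument or parabolic regularity theory is needed.

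The proof requires smallness of only $n+5$ derivatives, and it also gives the general stability theorem [1, Theorem 1.2]. Its ingredients are classical. In particular, Galerkin approximation with Moser estimates is a standard method [9, Chapter 15], as is adding a multiple of a low-order energy to a high-order one.

Section 5 is not part of the proof. It gives the counterexample mentioned above, and shows that for $n\ge3$ a degenerate cscK metric can be unstable even modulo automorphisms. To my knowledge this instability is new.

## 2. The energy inequality

In Sections 2 and 3, $M$ is any closed connected Riemannian manifold of real dimension $d$. The measure is normalised to have mass one, and $\bar u$ is the mean of $u$. Functions are smooth and real. Put
$$D=1-\Delta\ge1,\qquad \langle u,v\rangle_k=\int_M (D^ku)\,v .$$
The associated norm $\|\cdot\|_k$ is the $H^k$ norm.

Besides the Sobolev and Rellich theorems, we use three textbook inequalities [9].

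* **Gårding.** If $-P$ is strongly elliptic of order $2l$ with smooth coefficients, then $\langle Pw,w\rangle_0\le-c\|w\|_l^2+C\|w\|_0^2$ with $c>0$. The constants are uniform in compact smooth families.
* **Interpolation.** For $k<l$ and $\epsilon>0$, we have $\|u\|_k\le\epsilon\|u\|_l+C_\epsilon\|u\|_0$.
* **Moser.** For a vector-valued $f$ on a coordinate ball and $l=\sum|\beta_i|$,
$$\big\|\,|\partial^{\beta_1}f|\cdots|\partial^{\beta_p}f|\,\big\|_{L^2}\le C\|f\|_{L^\infty}^{p-1}\|f\|_{H^l}.$$

Let $Q$ be a nonlinear differential operator of order $2r$. Locally
$$Q(u)=F(x,U),\qquad U=(\partial^\alpha u)_{|\alpha|\le2r},$$
where $F$ is smooth on an open set of $2r$-jets. Call $u$ *admissible* if its jets lie in this set, and let $L_u$ be the linearisation of $Q$ at $u$. We assume that $Q$ is *parabolic*, meaning that $-L_u$ is strongly elliptic for every admissible $u$.

**Lemma 2.** *Suppose $0$ is admissible. There are $\delta,c>0$ such that, for every $k=r+2j$ with $j\ge1$, there is a constant $C_k$ with*
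$$\langle Q(u)-Q(0),u\rangle_k\le-c\|u\|_k^2+C_k\|u\|_0^2\qquad\text{whenever }\|u\|_{C^{2r+1}}\le\delta .$$

*Proof.* Take $\delta$ so small that the jets of all such $u$ lie in a compact subset of the domain of $F$. Apply Gårding's inequality to the fixed operator $D^rL_0$, which has order $4r$. The coefficients of $L_u-L_0$ are $O(\delta)$, so after shrinking $\delta$ we get
$$\langle L_uw,D^rw\rangle_0\le-2c\|w\|_{2r}^2+C\|w\|_0^2\quad\text{for all }w.\tag{2}$$
This fixes $\delta$ and $c$, independently of $k$.

Next we claim that
$$D^j\big(Q(u)-Q(0)\big)=L_uD^ju+R,\qquad\|R\|_0\le C_k\|u\|_{k+r-1}.\tag{3}$$
Expand both sides in coordinates by the chain rule. The terms containing a derivative of $u$ of the top order $2j+2r=k+r$ are the same in $D^jQ(u)$ and $L_uD^ju$. Each remaining term is a bounded function times one of the following:

* $(\partial_x^\beta F)(x,U)-(\partial_x^\beta F)(x,0)$, which is $O(|U|)$;
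* a single derivative of $u$ of order at most $k+r-1$;
* a product $\partial^{\beta_1}U\cdots\partial^{\beta_p}U$ with $p\ge2$, all $|\beta_i|\ge1$ and $\sum|\beta_i|\le2j$.

For the products, apply Moser's inequality to the bounded function $f=\partial U$. It bounds their $L^2$ norms by $C\|\partial U\|_{H^{2j-2}}\le C\|u\|_{k+r-1}$. This proves (3).

Put $w=D^ju$, so that $\|D^rw\|_0=\|w\|_{2r}=\|u\|_{k+r}$ and $\|w\|_0=\|u\|_{k-r}$. By (2) and (3),
$$\langle Q(u)-Q(0),u\rangle_k=\langle L_uw+R,D^rw\rangle_0\le-2c\|u\|_{k+r}^2+C_k\|u\|_{k+r-1}\|u\|_{k+r}.$$
By interpolation and Young's inequality, this is at most $-c\|u\|_{k+r}^2+C_k\|u\|_0^2$ with a larger $C_k$. Finally, $\|u\|_{k+r}\ge\|u\|_k$. ∎

## 3. Existence and stability for scalar equations

Let $m$ be the least integer with $m>d/2+2r+1$ and $m\equiv r\pmod 2$. In this section $k$ runs through $m,m+2,m+4,\dots$

**Theorem 3.** *Let $Q$ be parabolic.*

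(a) *For every admissible $u_0$, the problem $\partial_tu=Q(u)$, $u(0)=u_0$, has a unique smooth short-time solution.*

(b) *Suppose that $Q(0)=0$, that $Q$ and its domain are invariant under adding constants to $u$, and that for some $\lambda>0$*
$$\langle L_0v,v\rangle_0\le-\lambda\|v\|_0^2\quad\text{whenever }\bar v=0.\tag{4}$$
*Then there are $\varepsilon,\gamma>0$ with the following property. If $\|u_0\|_m<\varepsilon$, the solution exists for all $t\ge0$, and there is a constant $u_\infty$ such that*
$$|u_\infty|\le C\|u_0\|_m,\qquad\|u(t)-u_\infty\|_k\le C_ke^{-\gamma t}\|u_0\|_k\quad\text{for all }k.$$

Hypotheses (h1)–(h3) of [1] imply those of (b), with $\lambda$ the first positive eigenvalue of $-L_0$. So (b) contains [1, Theorem 1.2].

*Proof.* **Uniqueness.** Suppose two solutions $u,\tilde u$ agree at some time. For a short time afterwards the segment between them is admissible, and $w=u-\tilde u$ satisfies
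$$\partial_tw=\Big(\int_0^1L_{\tilde u+\tau w}\,d\tau\Big)w.$$
Gårding's inequality gives $\frac d{dt}\|w\|_0^2\le C\|w\|_0^2$, so $w$ remains zero. Hence solutions with the same initial value agree as long as both exist.

**Existence.** Replacing $Q$ by $Q(u_0+\cdot)$, assume $u_0=0$. By Sobolev embedding, choose $\rho>0$ so that $\|v\|_m\le\rho$ implies $\|v\|_{C^{2r+1}}\le\delta$.

Let $\Pi_N$ be the projection onto the eigenspaces of $D$ with eigenvalue at most $N$. It is orthogonal for every $\langle\cdot,\cdot\rangle_k$. In its finite-dimensional range, solve the ODE
$$v'=\Pi_NQ(v),\qquad v(0)=\Pi_Nu_0.\tag{5}$$
All constants below are independent of $N$. As long as $\|v\|_m\le\rho$, Lemma 2 gives
$$\tfrac12\tfrac d{dt}\|v\|_k^2=\langle Q(v),v\rangle_k\le C_k\big(1+\|v\|_k^2\big).$$

The case $k=m$ gives a $T>0$ such that $v$ exists and satisfies $\|v\|_m\le\rho$ on $[0,T]$. The other cases then bound $v$, and hence $v'$, in every $H^k$ on the same interval.

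By Rellich and Arzelà–Ascoli, a subsequence converges in $C([0,T];H^k)$ for every $k$ as $N\to\infty$. The limit satisfies $u(t)=\int_0^tQ(u)\,d\tau$, so it is a smooth solution.

**Stability.** Use (5) again, now with the given $Q$ and $u_0$, and with the constants removed from the range of $\Pi_N$. Then $\bar v=0$. As long as $\|v\|_m\le\rho$, Taylor's formula gives $|Q(v)-L_0v|\le C\|v\|_m^2$. So (4) and Lemma 2 give
$$\tfrac12\tfrac d{dt}\|v\|_0^2\le-\lambda\|v\|_0^2+C\|v\|_m^2\|v\|_0,\tag{6}$$
$$\tfrac12\tfrac d{dt}\|v\|_k^2\le-c\|v\|_k^2+C_k\|v\|_0^2.\tag{7}$$

The energy $E=\|v\|_m^2+(C_m/\lambda)\|v\|_0^2$ is comparable to $\|v\|_m^2$ and satisfies
$$\tfrac12E'\le-c\|v\|_m^2+C'\|v\|_m^3 .$$
Shrink $\rho$ so that $C'\rho\le c/2$. Then $E'\le-2\gamma E$ for a fixed $\gamma\in(0,c)$.

If $\varepsilon$ is small, then $E(0)<\rho^2$, so $\|v\|_m$ never reaches $\rho$. Thus $v$ exists for all time and $\|v\|_m\le Ce^{-\gamma t}\|u_0\|_m$. Insert this in the last term of (7) and integrate. Since $\gamma<c$, we obtain
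$$\|v(t)\|_k\le C_k'e^{-\gamma t}\|u_0\|_k\quad\text{for all }k.$$

Let $N\to\infty$ as before, on every bounded time interval. The limit $v$ obeys the same bounds and solves $\partial_tv=Q(v)-\overline{Q(v)}$ with $v(0)=u_0-\bar u_0$. Therefore
$$u(t)=v(t)+\bar u_0+\int_0^t\overline{Q(v)}\,d\tau$$
solves the original problem. Since $|\overline{Q(v)}|\le C\|v\|_m$, the stated estimates hold with $u_\infty=\bar u_0+\int_0^\infty\overline{Q(v)}\,d\tau$. ∎

## 4. Proof of Theorem 1

The map $\chi\mapsto\chi^{n-1}$ is a diffeomorphism from positive $(1,1)$-forms to positive $(n-1,n-1)$-forms at each point. Up to a constant, it sends a positive matrix to its cofactor matrix.

**(a)** Define $\chi_u$ by $\chi_u^{n-1}=\omega_0^{n-1}+i\partial\bar\partial(u\,\omega^{n-2})$ whenever the right side is positive. If
$$\partial_tu=s(\chi_u),\qquad u(0)=0,\tag{8}$$
then $\chi_u$ solves (1). It lies in $\mathcal C_\omega$ if $\omega_0$ does.

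Conversely, let $\omega_t$ solve (1) and put $u=\int_0^ts(\omega_\tau)\,d\tau$. Integrating (1) gives $\omega_t=\chi_u$, so $u$ solves (8). By Theorem 3(a), it remains to check that (8) is parabolic.

Let $\eta$ be the variation of $\chi=\chi_u$ when $u$ varies in the direction $w$. Since $\operatorname{Ric}(\chi)=-i\partial\bar\partial\log\det\chi$, we have
$$(n-1)\,\eta\wedge\chi^{n-2}=i\partial\bar\partial(w\,\omega^{n-2}),\qquad L_uw=-\Delta_\chi\operatorname{tr}_\chi\eta-\langle\eta,\operatorname{Ric}(\chi)\rangle_\chi.\tag{9}$$
The last term has order two in $w$. Wedging the first identity with $\chi$ gives
$$\operatorname{tr}_\chi\eta=\frac n{n-1}\,\frac{i\partial\bar\partial w\wedge\chi\wedge\omega^{n-2}}{\chi^n}+\text{terms of lower order in }w.$$
Since $\chi\wedge\omega^{n-2}>0$, this operator has positive definite leading coefficients, as does $\Delta_\chi$. Their composition is strongly elliptic of order four, and hence so is $-L_u$.

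**(b)** Put $Q(u)=s(\omega_u)-s(\omega)$. It is parabolic by the same computation, and $Q(0)=0$. Since $d\omega=0$, adding a constant to $u$ does not change $\omega_u$. In particular, solutions of $\partial_tu=Q(u)$ give solutions $\omega_u$ of (1).

At $u=0$, the first identity in (9) gives $\eta=i\partial\bar\partial w/(n-1)$, which is a Kähler variation. At a cscK metric, the derivative of scalar curvature in the direction $i\partial\bar\partial w$ is $-\mathcal D^*\mathcal Dw$ [8, §4.1]. Hence
$$L_0=-\tfrac1{n-1}\,\mathcal D^*\mathcal D .$$
This operator is elliptic, self-adjoint and nonpositive. By nondegeneracy its kernel consists of the constants, so (4) holds.

Write $\omega_0=\omega_{u_0}$ with $\bar u_0=0$. Then
$$\Delta_\omega u_0=n\,\frac{(\omega_0^{n-1}-\omega^{n-1})\wedge\omega}{\omega^n}.$$
Here $d=2n$ and $r=2$, so $m\le n+7$. For $\omega_0$ near $\omega$ it follows that
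$$\|u_0\|_m\le C\|\Delta_\omega u_0\|_{m-2}\le C\|\omega_0-\omega\|_{C^{n+5}}.$$
By Theorem 3(b), $u(t)$ exists for all time and converges to a constant at rate $e^{-\gamma t}$ in every $C^k$. Hence $\omega_t\to\omega$ at the same rate. ∎

## 5. Nondegeneracy cannot be dropped

Let $\alpha=i\partial\bar\partial\log(1+|z|^2)$ be the Fubini–Study form, and let $\beta$ be a flat Kähler form on a complex torus $T^p$ of dimension $p$. The product metric $\omega=\alpha+\beta$ is cscK.

**Proposition 4.**

(i) *On $\mathbb{CP}^1\times T^{n-1}$, $n\ge2$, every $C^\infty$-neighbourhood of $\omega$ in $\mathcal C_\omega$ contains stationary points of (1) other than $\omega$.*

(ii) *On $\mathbb{CP}^2\times T^{n-2}$, $n\ge3$, there is $\kappa>0$ such that every $C^\infty$-neighbourhood of $\omega$ in $\mathcal C_\omega$ contains an initial metric whose flow satisfies $\max s(\omega_t)-\min s(\omega_t)\ge\kappa$ at some time.*

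Part (i) refutes convergence to $\omega$ for general cscK backgrounds. The corresponding phenomenon for the Calabi flow is noted in [3]. Part (ii) shows that stability cannot be restored by allowing a different limit or by working modulo automorphisms.

*Proof of (i).* Let $\alpha'=\alpha+i\partial\bar\partial\phi$ be the pull-back of $\alpha$ under $z\mapsto(1+\epsilon)z$. Since $(i\partial\bar\partial\phi)^2=0$, we have $\alpha'+\beta=\omega_{(n-1)\phi}\in\mathcal C_\omega$. This metric is cscK, hence stationary. It differs from $\omega$ and tends to $\omega$ as $\epsilon\to0^+$. ∎

*Proof of (ii).* We find a quadratic drift along the kernel of $L_0$, and then use an invariant region in the manner of Chetaev's instability theorem. Keep $Q(u)=s(\omega_u)-s(\omega)$, where now $s(\omega)=6$.

**The drift.** Let $x=|z|^2/(1+|z|^2)$. The eigenvalues of $i\partial\bar\partial x$ relative to $\alpha$ are $1-x$ and $1-2x$. The normalised volume pushes forward to $2x\,dx$ on $[0,1]$. Put $h=\frac23-x$ and $\sigma=(1-x)(1-2x)$. Then
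$$\bar h=0,\qquad\mathcal Dh=0,\qquad\Delta_\omega h=-3h,\qquad\langle\sigma,h\rangle_0=\tfrac1{30}.$$

For small $\tau$, set
$$\alpha_\tau=\alpha+\tau\, i\partial\bar\partial h,\qquad q=1-\tau^2\sigma\,\frac{\alpha^2}{\alpha_\tau^2},\qquad\theta=\frac{n-2}{n-1}>0.$$
Then
$$\omega_{(n-1)\tau h}=q^\theta\alpha_\tau+q^{\theta-1}\beta.$$
Indeed, let $a_1,a_2$ be the eigenvalues of $\tau\, i\partial\bar\partial h$. Relative to $\omega^{n-1}$, the $(n-1)$-st powers of both sides have diagonal entries $1+a_2$, $1+a_1$, and $1+a_1+a_2$ repeated $n-2$ times.

The volume form of this metric is $q^\theta$ times that of $\alpha_\tau+\beta$. Its scalar curvature is therefore
$$q^{-\theta}\big(s(\alpha_\tau)-\theta\Delta_{\alpha_\tau}\log q\big)=s(\alpha_\tau)+\theta\tau^2(6\sigma+\Delta_\omega\sigma)+O(\tau^3).$$

The form
$$\alpha+i\partial\bar\partial\log(1-\tau x)=\alpha_\tau-\tfrac12\tau^2\,i\partial\bar\partial(x^2)+O(\tau^3)$$
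is a pull-back of $\alpha$ by a dilation, so it has scalar curvature $6$. Hence $s(\alpha_\tau)=6-\frac12\tau^2\mathcal D^*\mathcal D(x^2)+O(\tau^3)$. Pairing with $h$ gives
$$\langle Q((n-1)\tau h),h\rangle_0=\tfrac{\theta}{10}\tau^2+O(\tau^3).$$
Thus, for some $b>0$,
$$\langle Q(ah),h\rangle_0=\big(ba^2+O(a^3)\big)\|h\|_0^2.\tag{10}$$

**The invariant region.** Start the flow at $u_0=\epsilon h$ with $\epsilon>0$ small. Write
$$v=u-\bar u=a(t)h+w,\qquad w\perp1,h.$$
This splitting is orthogonal in every $H^k$, since $h$ is an eigenfunction of $D$.

By uniqueness, $u$ is invariant under $U(2)$ and under translations of the torus. The $U(2)$-invariant holomorphic vector fields on $\mathbb{CP}^2$ are the multiples of $\sum z_j\partial_{z_j}$, so the invariant part of $\ker\mathcal D$ is spanned by $1$ and $h$. Therefore $\langle L_0w,w\rangle_0\le-\lambda\|w\|_0^2$ for a fixed $\lambda>0$.

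Choose $A>\|h\|_m$ large, then $B$ large, then $a_*>0$ small, all independently of $\epsilon$. For $\epsilon<a_*$, the solution starts strictly inside the region
$$\|v\|_m\le Aa,\qquad\|w\|_0\le Ba^2,\qquad0<a\le a_*.\tag{11}$$
In this region, interpolation gives $\|w\|_{C^4}\le C\|w\|_{m-1}=o(a)$ uniformly as $a\to0$. By Taylor's formula, $Q(v)=Q(ah)+L_0w+o(a^2)$. Since $L_0w\perp h$, equation (10) yields
$$a'=\langle Q(v),h\rangle_0/\|h\|_0^2\ge\tfrac12ba^2.\tag{12}$$

Also $\|v\|_0^2\le2a^2$ in (11). As in (6) and (7),
$$\tfrac12\tfrac d{dt}\|v\|_m^2\le-c\|v\|_m^2+2C_ma^2,\qquad\tfrac12\tfrac d{dt}\|w\|_0^2\le-\lambda\|w\|_0^2+CA^2a^2\|w\|_0 .$$
With $cA^2>2C_m$ and $\lambda B>CA^2$, these derivatives are negative when $\|v\|_m=Aa$ and when $\|w\|_0=Ba^2$, respectively. Since $a$ increases, the solution can leave (11) only through $a=a_*$.

The solution also cannot cease to exist inside (11). There (7) bounds every $\|v\|_k$, so $u$ has a smooth admissible limit at any finite time, and Theorem 3(a) continues it.

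By (12), $a$ therefore reaches $a_*$ in finite time. At that time, since $\bar h=0$ and $|h|\le1$,
$$\max s(\omega_t)-\min s(\omega_t)\ge\langle Q(v),h\rangle_0\ge\tfrac12ba_*^2\|h\|_0^2=:\kappa,$$
and $\kappa$ does not depend on $\epsilon$. ∎
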